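\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vv}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A capillary Boussinesq system on large time]{A short proof of long time existence for the Boussinesq system with $a=b=d=0$, $c<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Saut, Wang and Xu on the existence, for times of order $1/\epsilon$, of solutions to the strongly dispersive Boussinesq system with $a=b=d=0$, $c<0$. It rests on one product estimate and one energy identity, and uses no commutator estimate and no gauge. It is the same in all dimensions and does not need the curl free condition.
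\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Saut, Wang and Xu \cite{SWX}. That result concerns one member of the family of Boussinesq systems \cite{BCS}
\begin{equation}\label{abcd}
\left\{\begin{aligned}
&\eta_t+\nabla\cdot\vv u+\epsilon\bigl[\nabla\cdot(\eta\vv u)+a\nabla\cdot\Delta\vv u-b\Delta\eta_t\bigr]=0,\\
&\vv u_t+\nabla\eta+\epsilon\bigl[\tfrac12\nabla|\vv u|^2+c\nabla\Delta\eta-d\Delta\vv u_t\bigr]=0.
\end{aligned}\right.
\end{equation}
Here $\eta$ is the elevation of the surface, $\vv u$ is a horizontal velocity, and $\epsilon$ measures both the amplitude and the shallowness. To compare \eqref{abcd} with the water wave equations, one needs solutions with uniform bounds on times of order $1/\epsilon$ \cite{BCL}. They were constructed for most admissible parameters in \cite{MSZ,SX,Bu}. The case $a=b=d=0$, $c<0$, which corresponds to strong surface tension, was settled in \cite{SWX}. With the normalization $c=-1$ the Cauchy problem is
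\begin{equation}\label{sys}
\left\{\begin{aligned}
&\eta_t+\nabla\cdot\vv u+\epsilon\nabla\cdot(\eta\vv u)=0,\\
&\vv u_t+\nabla\eta+\tfrac{\epsilon}{2}\nabla|\vv u|^2-\epsilon\nabla\Delta\eta=0,
\end{aligned}\right.
\qquad(\eta,\vv u)|_{t=0}=(\eta_0,\vv u_0).
\end{equation}
Its difficulty is that the usual energy estimates for space derivatives lose one derivative.

We write \eqref{sys} in the Hamiltonian form
\[
W_t=L\bigl(W+\tfrac12B(W,W)\bigr),
\]
where $L$ is a skew-adjoint Fourier multiplier and $B$ is a symmetric product of order zero. The Sobolev spaces of \cite{SWX} then form a single scale, in which $L$ and $\partial_t$ both cost exactly one step. Since $\partial_t$ obeys the Leibniz rule and commutes with $L$, the highest time derivative solves the linearized equation with a harmless source. Cutting off the high frequencies of $L$ changes nothing in this structure. Hence the estimates are done only once, on an ordinary differential equation.

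Section 2 recalls the earlier proofs and the ideas that we borrow. The theorem is stated in Section 3, where the uniform estimates are derived, and its proof is completed in Section 4. Section 5 extends it to the other systems with $b=d=0$ and $a,c\le0$.

\medskip
\noindent{\bf Notations.} Functions are defined on $\R^n$ and take real scalar or vector values. We write $|\cdot|_p$ for the $L^p$ norm and $(\cdot\,|\,\cdot)_2$ for the $L^2$ scalar product, and we set $\Lambda=(I-\Delta)^{1/2}$, $J_\epsilon=(I-\epsilon\Delta)^{1/2}$. Throughout, $0<\epsilon\le1$. The constants $C$ and those implicit in $\lesssim$ and $\sim$ depend only on $n$ and on the Sobolev indices.

\section{A review of the known proofs}

We know of two routes to long time existence for \eqref{sys}.

The proof in \cite{SWX} passes to the momentum $(1+\epsilon\eta)\vv u$ and derives second order equations in time for both unknowns. These are differentiated in time once more if $n=1$ and twice more if $n=2$, and each of the resulting systems is estimated. For $n=2$ a div-curl argument is also needed. The estimates are then repeated for a mollified system, where new commutators appear. Related one-dimensional results are due to Duch\^ene, Israwi and Talhouk \cite{DIT}.

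For curl free $\vv u$, system \eqref{sys} is also an Euler--Korteweg system with constant capillarity. Benzoni-Gavage, Danchin and Descombes \cite{BDD} solved such systems locally in time. They pass to a quasilinear Schr\"odinger system and weight the space derivatives by gauges, that is, functions of the density chosen to cancel the terms which lose a derivative. Benzoni-Gavage and Chiron \cite{BGC} obtained in this framework a lifespan of the order of the inverse amplitude, in norms different from those of \cite{SWX}. See also \cite{Au} and the recent paper \cite{KTY}. This route covers more general equations, but it requires commutator and composition estimates and a separate local theory.

The ideas used below are not new in themselves. That one should estimate time derivatives, and recover space regularity from the equation, is the key point of \cite{SWX}. It is classical for initial-boundary value problems \cite{DH,Ka}; see \cite{LPS} for quasilinear Maxwell equations, whose structure is close to ours. The Hessian of a conserved energy is a standard symmetrizer \cite{FL}. It appears in \cite[Section 4.3]{SWX} for the case $a<0$, $b=c=d=0$, and a similar combination of time derivatives and Hamiltonian structure is used in \cite{RT} for capillary water waves. The passage to the limit and the proof of continuity in time follow the pattern of \cite[Chapter 3]{MB}, as do those of \cite{SWX}. Our contribution is the formulation \eqref{eq} and its truncation \eqref{app}, in which these ideas apply with almost no computation.

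\section{Long time existence in the case $a=b=d=0$, $c<0$}

We begin with the functional setting and the product estimate.

\begin{definition}
For $s\in\R$ and $k\in\N$, $X^s_{\epsilon^k}$ is the space $H^{s+k}(\R^n)$ with the norm of \cite{SWX},
\[
|f|_{X^s_{\epsilon^k}}^2=|f|_{H^s}^2+\epsilon^k|f|_{H^{s+k}}^2 .
\]
Let $\omega(\xi)=(1+|\xi|^2)^{1/2}(1+\epsilon|\xi|^2)^{1/2}$ be the symbol of $\Lambda J_\epsilon$. We denote by $Y^s$ the Hilbert space with norm $\|f\|_s=|\omega(D)^sf|_2$. In particular $Y^0=L^2$.
\end{definition}

Since $1+\epsilon|\xi|^2\sim1+\epsilon(1+|\xi|^2)$, one has for $k\in\N$
\begin{equation}\label{norms}
\|f\|_k\sim|f|_{X^k_{\epsilon^k}},\qquad\|J_\epsilon f\|_k\sim|f|_{X^k_{\epsilon^{k+1}}}.
\end{equation}

\begin{lemma}\label{product}
If $p,q\ge r\ge0$ and $\sigma=p+q-r>n/2$, then $\|fg\|_r\lesssim\|f\|_p\|g\|_q$.
\end{lemma}

\begin{proof}
The weight $\omega$ increases with $|\xi|$, and $\omega(2\xi)\le4\omega(\xi)$. So for $|\xi'|\le|\xi|$,
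\[
\omega(\xi+\xi')^r\lesssim\omega(\xi)^r\le\omega(\xi)^p\,\omega(\xi')^{r-p}=\omega(\xi)^p\,\omega(\xi')^{q-\sigma},
\]
and symmetrically for $|\xi|\le|\xi'|$. Young's inequality gives
\[
\|fg\|_r\lesssim|\omega^p\hat f|_2\,|\omega^{q-\sigma}\hat g|_1+|\omega^{p-\sigma}\hat f|_1\,|\omega^q\hat g|_2 .
\]
We conclude by the Cauchy--Schwarz inequality, as $\omega^{-\sigma}\le(1+|\xi|^2)^{-\sigma/2}\in L^2$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$ and let $m>1+\frac n2$ be an integer. There are positive constants $\tilde c_0,\tilde c_1,C$, depending only on $n$ and $m$, with the following property. Assume that $\eta_0\in X^m_{\epsilon^{m+1}}$, $\vv u_0\in X^m_{\epsilon^m}$ and $R>0$ satisfy
\begin{equation}\label{small}
|\eta_0|_{X^m_{\epsilon^{m+1}}}+|\vv u_0|_{X^m_{\epsilon^m}}\le R,\qquad\epsilon\le\frac1{\tilde c_0R},
\end{equation}
and let $T=\tilde c_1/R$. Then \eqref{sys} has a unique solution
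\[
(\eta,\vv u)\in C\bigl([0,T/\epsilon];X^m_{\epsilon^{m+1}}\times X^m_{\epsilon^m}\bigr).
\]
Moreover, for all $t\in[0,T/\epsilon]$,
\begin{equation}\label{bound}
\sum_{k=0}^m\Bigl(|\partial_t^k\eta|^2_{X^{m-k}_{\epsilon^{m-k+1}}}+|\partial_t^k\vv u|^2_{X^{m-k}_{\epsilon^{m-k}}}\Bigr)
\le C\Bigl(|\eta_0|^2_{X^m_{\epsilon^{m+1}}}+|\vv u_0|^2_{X^m_{\epsilon^m}}\Bigr),
\end{equation}
and each of these time derivatives is continuous with values in the indicated space.
\end{theorem}

\begin{remark}
The choices $(n,m)=(1,2)$ and $(2,3)$ give Theorems 4.6 and 4.7 of \cite{SWX} (arXiv numbering), with the same spaces, the same restriction on $\epsilon$ and the same estimate. The norms in \eqref{small} increase with $\epsilon$, so for given data $T$ is bounded below independently of $\epsilon$.
\end{remark}

\begin{remark}
Two assumptions of \cite{SWX} do not appear. The condition $\operatorname{curl}\vv u_0=0$ is not used. The non-cavitation condition follows from \eqref{small} when $\tilde c_0$ is large, since $\epsilon|\eta|_\infty\lesssim\epsilon R\le1/\tilde c_0$ by \eqref{bound}.
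\end{remark}

\begin{proof}[Proof of Theorem \ref{main}: uniform estimates]
Note that $m\ge2$ and $m-1>n/2$.

\medskip
{\bf Step 1. Reduction of the system.} For $V=(\zeta,\vv v)$ and $V'=(\zeta',\vv v')$, set
\[
LV=-J_\epsilon\bigl(\nabla\cdot\vv v,\ \nabla\zeta\bigr),\qquad
B(V,V')=\bigl(J_\epsilon^{-1}(\vv v\cdot\vv v'),\ \vv v'J_\epsilon^{-1}\zeta+\vv vJ_\epsilon^{-1}\zeta'\bigr).
\]
If $W=\epsilon(J_\epsilon\eta,\vv u)$, then $W+\frac12B(W,W)=\epsilon\bigl(J_\epsilon\eta+\frac\epsilon2J_\epsilon^{-1}|\vv u|^2,\ \vv u+\epsilon\eta\vv u\bigr)$. So \eqref{sys} is equivalent to
\begin{equation}\label{eq}
W_t=L\bigl(W+\tfrac12B(W,W)\bigr),\qquad W(0)=W_0=\epsilon(J_\epsilon\eta_0,\vv u_0)\in Y^m.
\end{equation}
The bilinear map $B$ is symmetric. As $J_\epsilon^{-1}$ is a contraction of each $Y^s$, Lemma \ref{product} gives
\begin{equation}\label{B}
\|B(V,V')\|_r\lesssim\|V\|_p\|V'\|_q\qquad\text{if } p,q\ge r\ge0,\quad p+q-r>n/2.
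\end{equation}
In particular, for $U=(\theta,\vv w)\in Y^{m-1}$, the operator
\[
S(U)=I+B(U,\cdot)
\]
is bounded on $Y^0$ and on $Y^1$. It is self-adjoint on $Y^0$, because
\[
(B(U,V)\,|\,V')_2=\int_{\R^n}\bigl(\vv w\cdot\vv v\,J_\epsilon^{-1}\zeta'+\vv w\cdot\vv v'J_\epsilon^{-1}\zeta+\vv v\cdot\vv v'J_\epsilon^{-1}\theta\bigr)\,dx .
\]

\medskip
{\bf Step 2. Truncation of the linear part.} The symbol of $L$ is the skew-Hermitian matrix
\[
-i(1+\epsilon|\xi|^2)^{1/2}\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix}.
\]
Its nonzero eigenvalues are $\pm i\lambda(\xi)$, where $\lambda=|\xi|(1+\epsilon|\xi|^2)^{1/2}$ satisfies $\lambda\le\omega\le2\max(1,\lambda)$.

For $0\le\delta\le1$, let $L_\delta$ be obtained by multiplying this symbol by the indicator function of $\{\delta|\xi|\le1\}$, so that $L_0=L$. Let $\Pi_\delta$ be the Fourier multiplier whose symbol is the orthogonal projection onto the kernel of the symbol of $L_\delta$. It selects the divergence free part of the velocity and all the frequencies that were cut off. Plancherel's theorem gives
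\begin{gather}
(L_\delta V\,|\,V)_2=0\quad(V\in Y^1),\qquad\Pi_\delta L_\delta=0,\label{skew}\\
\|L_\delta V\|_{s-1}\le\|V\|_s,\qquad\|(L_\delta-L_{\delta'})V\|_0\le\max(\delta,\delta')\|V\|_2,\label{Lbound}\\
\|V\|_m\lesssim\|V\|_0+\|L_\delta^mV\|_0+\|\Pi_\delta V\|_m.\label{elliptic}
\end{gather}
Also $L_\delta V\to LV$ in $Y^{s-1}$ as $\delta\to0$, for each $V\in Y^s$. We approximate \eqref{eq} by
\begin{equation}\label{app}
W_t=L_\delta\bigl(W+\tfrac12B(W,W)\bigr),\qquad W(0)=W_0 .
\end{equation}
For $\delta>0$, $L_\delta$ is bounded on $Y^m$, so \eqref{app} is an ordinary differential equation in $Y^m$ with a polynomial right-hand side. It has a local solution $W^\delta$, smooth in time, which can be continued as long as $\|W^\delta\|_m$ stays bounded.

\medskip
{\bf Step 3. Time derivatives and space regularity.} By the Leibniz rule, $\partial_t^kW^\delta=F_k^\delta(W^\delta)$ for $0\le k\le m$, where the maps $F_k^\delta$ are defined for $0\le\delta\le1$ by
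\[
F_0^\delta(U)=U,\qquad
F_{k+1}^\delta=L_\delta\Bigl(F_k^\delta+\frac12\sum_{j=0}^k\binom kjB(F_j^\delta,F_{k-j}^\delta)\Bigr),\quad0\le k\le m-1.
\]
Let $s\in\{m-1,m\}$. We use \eqref{Lbound}, and \eqref{B} with $(p,q,r)=(s-j,s-k+j,s-k)$, for which $p+q-r=s>n/2$. By induction on $k$, the map $F_k^\delta:Y^s\to Y^{s-k}$ is the sum of $L_\delta^k$ and of finitely many multilinear terms of degree at least two, bounded uniformly in $\epsilon$ and $\delta$. Therefore, if $\|U\|_s,\|V\|_s\le\rho\le1$ and $0\le k\le m$,
\begin{equation}\label{perturb}
\|F_k^\delta(U)-F_k^\delta(V)-L_\delta^k(U-V)\|_{s-k}\lesssim\rho\,\|U-V\|_s,
\end{equation}
and in particular
\begin{equation}\label{lip}
\|F_k^\delta(U)-F_k^\delta(V)\|_{s-k}\lesssim\|U-V\|_s,\qquad\|F_k^\delta(U)\|_{s-k}\lesssim\|U\|_s .
\end{equation}
The same induction shows that, for each $U\in Y^s$,
\begin{equation}\label{strong}
F_k^\delta(U)\to F_k^0(U)\quad\text{in }Y^{s-k}\text{ as }\delta\to0.
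\end{equation}

We now fix $\rho\in(0,1]$, depending only on $n$ and $m$, small enough for two purposes. First, by \eqref{B},
\begin{equation}\label{pos}
\tfrac12I\le S(U)\le\tfrac32I\quad\text{on }Y^0\qquad\text{if }\|U\|_{m-1}\le\rho.
\end{equation}
Second, when \eqref{perturb} with $s=k=m$ is inserted in \eqref{elliptic}, its right-hand side can be absorbed. Thus, if $\|U\|_m,\|V\|_m\le\rho$,
\begin{equation}\label{recover}
\|U-V\|_m\lesssim\|U-V\|_0+\|F_m^\delta(U)-F_m^\delta(V)\|_0+\|\Pi_\delta(U-V)\|_m .
\end{equation}

\medskip
{\bf Step 4. The energy identity.} Let $U$ be Lipschitz in time with values in $Y^{m-1}$, with $\|U\|_{m-1}\le\rho$. Let $V$ be Lipschitz in time with values in $Y^0$ and bounded in $Y^1$, and suppose that
\begin{equation}\label{lin}
V_t=L_\delta S(U)V+G
\end{equation}
for some $\delta\in[0,1]$. Since $S(U)$ is self-adjoint and $(L_\delta S(U)V\,|\,S(U)V)_2=0$, we have for almost every $t$
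\[
\frac d{dt}(S(U)V\,|\,V)_2=(B(U_t,V)\,|\,V)_2+2(G\,|\,S(U)V)_2 .
\]
By \eqref{B} and \eqref{pos},
\begin{equation}\label{energy}
\Bigl|\frac d{dt}(S(U)V\,|\,V)_2\Bigr|\lesssim\|U_t\|_{m-1}\|V\|_0^2+\|G\|_0\|V\|_0 .
\end{equation}

\medskip
{\bf Step 5. The uniform estimate.} Let $\delta>0$. We write $W=W^\delta$ and work on a time interval containing $0$ on which $\|W\|_m\le\rho$. Applying $\partial_t^m$ to \eqref{app}, we see that $V=\partial_t^mW$ solves \eqref{lin} with $U=W$ and
\[
G=\frac12\sum_{j=1}^{m-1}\binom mjL_\delta B(\partial_t^jW,\partial_t^{m-j}W).
\]
By \eqref{lip}, $\|\partial_t^jW\|_{m-j}\lesssim\|W\|_m$ for $0\le j\le m$. So \eqref{Lbound}, and \eqref{B} with $(p,q,r)=(m-j,j,1)$, give
\[
\|G\|_0\lesssim\sum_{j=1}^{m-1}\|\partial_t^jW\|_{m-j}\|\partial_t^{m-j}W\|_j\lesssim\|W\|_m^2 .
\]
No derivative is lost, and \eqref{energy} yields
\begin{equation}\label{top}
\Bigl|\frac d{dt}(S(W)V\,|\,V)_2\Bigr|\lesssim\|W\|_m^3 .
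\end{equation}
We define the energy
\[
E(t)=\|W\|_0^2+(S(W)V\,|\,V)_2+\|\Pi_\delta W\|_m^2 .
\]
By \eqref{lip}, \eqref{pos}, and \eqref{recover} applied to the pair $(W,0)$, we have $E\sim\|W\|_m^2$. By \eqref{skew}, the last term of $E$ is constant in time, and the derivative of the first one is $(L_\delta B(W,W)\,|\,W)_2=O(\|W\|_m^3)$. Hence $|E'|\le C_1E^{3/2}$, so that $E(t)\le4E(0)$ for $C_1|t|E(0)^{1/2}\le1$.

In other words, there are $K\ge1$ and $\kappa>0$, depending only on $n$ and $m$, such that $\|W(t)\|_m\le K\|W_0\|_m$ as long as $\|W\|_m\le\rho$ and $|t|\,\|W_0\|_m\le\kappa$. Suppose now that
\begin{equation}\label{gamma}
\|W_0\|_m\le\gamma,\qquad0<\gamma\le\frac{\rho}{2K}.
\end{equation}
By a continuity argument, $W^\delta$ exists on $\mathcal I=[-\kappa/\gamma,\kappa/\gamma]$ for every $\delta>0$, and
\begin{equation}\label{unif}
\sup_{t\in\mathcal I}\|W^\delta(t)\|_m\le K\|W_0\|_m\le\rho/2 .
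\end{equation}
The proof is completed in the next section.
\renewcommand{\qedsymbol}{}
\end{proof}

\section{Existence proof of Theorem \ref{main}}

We assume \eqref{gamma} and write $F_k=F_k^0$.

\medskip
{\bf Step 1. Convergence of the approximate solutions.} Since $B$ is bilinear and symmetric, $V=W^\delta-W^{\delta'}$ solves \eqref{lin} with
\[
U=\tfrac12(W^\delta+W^{\delta'}),\qquad G=(L_\delta-L_{\delta'})\bigl(W^{\delta'}+\tfrac12B(W^{\delta'},W^{\delta'})\bigr),\qquad V(0)=0.
\]
Here $\|U_t\|_{m-1}\lesssim1$ by \eqref{lip}, and $\|G\|_0\lesssim\max(\delta,\delta')$ by \eqref{Lbound}. By \eqref{pos}, \eqref{energy} and Gronwall's lemma, $(W^\delta)$ is a Cauchy family in $C(\mathcal I;Y^0)$ as $\delta\to0$. Interpolating with \eqref{unif}, we find that it converges in $C(\mathcal I;Y^{m-1})$. By Fatou's lemma, the limit $W$ satisfies \eqref{unif} as well.

By \eqref{lip} and \eqref{strong} with $s=m-1$, for each $t\in\mathcal I$ and $0\le k\le m$,
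\begin{equation}\label{conv}
\partial_t^kW^\delta(t)=F_k^\delta(W^\delta(t))\to F_k(W(t))\quad\text{in }Y^{m-1-k},
\end{equation}
while these functions stay uniformly bounded in $Y^{m-k}$. By dominated convergence in $Y^{-1}$,
\begin{equation}\label{integral}
F_k(W(t))=F_k(W_0)+\int_0^tF_{k+1}(W(t'))\,dt',\qquad0\le k\le m-1.
\end{equation}
Thus $W$ solves \eqref{eq}, and $\partial_t^kW=F_k(W)$ for $0\le k\le m$.

\medskip
{\bf Step 2. Uniqueness.} Let $W'$ be a solution of the equation in \eqref{eq} on a subinterval of $\mathcal I$, bounded in $Y^m$ but not necessarily small. By the equation, $W$ and $W'$ are Lipschitz with values in $Y^{m-1}$. The difference $V=W-W'$ solves \eqref{lin} with $\delta=0$, $G=0$ and $U=\frac12(W+W')$.

If $V(t_0)=0$, then $\|U(t_0)\|_{m-1}\le\rho/2$, hence $\|U\|_{m-1}\le\rho$ near $t_0$. So \eqref{energy} and Gronwall's lemma give $V=0$ near $t_0$. The set of times where $W=W'$ is therefore open and closed. Consequently $W=W'$ as soon as they agree at one time.

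\medskip
{\bf Step 3. Continuity in time.} Let $V^\delta=F_m^\delta(W^\delta)$ and $V=F_m(W)$. We equip $L^2$ with the equivalent Hilbert norm $|Z|_*^2=(S(W_0)Z\,|\,Z)_2$. Since $\|W^\delta(t)-W_0\|_{m-1}\lesssim|t|$, estimates \eqref{B} and \eqref{top} give
\[
|V^\delta(t)|_*^2\le|V^\delta(0)|_*^2+C|t| .
\]
As $\delta\to0$, $V^\delta(t)\to V(t)$ weakly in $L^2$ by \eqref{conv}, and $V^\delta(0)\to V(0)$ strongly in $L^2$ by \eqref{strong} with $s=m$. Hence
\[
|V(t)|_*^2\le|V(0)|_*^2+C|t| .
\]
By \eqref{lip}, $V$ is continuous in $Y^{-1}$ and bounded in $L^2$, so $V(t)\to V(0)$ weakly in $L^2$ as $t\to0$. The last inequality shows that this convergence is strong. Since $\Pi_0W$ is constant in time, \eqref{recover} yields
\[
\|W(t)-W_0\|_m\lesssim\|W(t)-W_0\|_0+\|V(t)-V(0)\|_0\to0\qquad\text{as }t\to0.
\]

Assume from now on that $\gamma\le\rho/(2K^2)$. For any $t_0\in\mathcal I$, the datum $W(t_0)$ then satisfies \eqref{gamma} with $K\gamma$ in place of $\gamma$. The solution constructed from it is continuous in $Y^m$ at its initial time, as we have just seen. By Step 2 it coincides with $W(t_0+\cdot)$ where both are defined. Thus $W\in C(\mathcal I;Y^m)$. By \eqref{lip} and \eqref{integral},
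\begin{equation}\label{final}
\partial_t^kW\in C(\mathcal I;Y^{m-k}),\qquad\|\partial_t^kW(t)\|_{m-k}\lesssim\|W_0\|_m,\qquad0\le k\le m.
\end{equation}

\medskip
{\bf Step 4. Return to the original unknowns.} By \eqref{norms} and \eqref{small}, $\|W_0\|_m\le C_2\epsilon R$, where $C_2$ depends only on $m$. We take
\[
\gamma=C_2\epsilon R,\qquad\tilde c_0=2K^2C_2/\rho,\qquad\tilde c_1=\kappa/C_2 .
\]
Then \eqref{small} ensures that $\gamma\le\rho/(2K^2)$, and $\kappa/\gamma=T/\epsilon$. Since $W=\epsilon(J_\epsilon\eta,\vv u)$, estimate \eqref{bound} follows from \eqref{norms} and \eqref{final} after division by $\epsilon$. Theorem \ref{main} is proved.\qed

\section{Possible extensions}

Let $b=d=0$ and $a,c\le0$ in \eqref{abcd}, and allow the dispersive terms to carry a parameter $\mu\in[0,1]$ unrelated to $\epsilon$. Set $A_1=(I+c\mu\Delta)^{1/2}$, $A_2=(I+a\mu\Delta)^{1/2}$ and $A=\operatorname{diag}(A_1,A_2)$. Then $W=\epsilon A(\eta,\vv u)$ solves \eqref{eq} with
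\[
LV=-A_1A_2(\nabla\cdot\vv v,\nabla\zeta),\qquad B(V,V')=A^{-1}Q(A^{-1}V,A^{-1}V'),
\]
where $Q(V,V')=(\vv v\cdot\vv v',\ \zeta\vv v'+\zeta'\vv v)$. Take for $\omega$ the symbol of $\Lambda A_1A_2$. It increases with $|\xi|$ and satisfies
\[
\omega(2\xi)\le8\omega(\xi),\qquad\omega\ge(1+|\xi|^2)^{1/2},\qquad\lambda\le\omega\lesssim\max(1,\lambda),
\]
where $\lambda$ is now the symbol of $|D|A_1A_2$. These are the only properties of $\omega$ that were used to solve \eqref{eq}. So the same proof gives a lifespan of order $1/\epsilon$, uniformly in $\mu$, for data bounded in the norm $\|A(\eta_0,\vv u_0)\|_m$ and $\epsilon$ small. The constants now depend also on $a$ and $c$. For $a<0$, $c=0$, lifespans that are longer in some regimes are obtained in \cite{TS} by means of dispersive estimates.

\section{Concluding remarks}

1. The proof needs $m$ to be an integer, and it uses the restriction on $\epsilon$ in \eqref{small} to obtain \eqref{pos} and \eqref{recover}. Both features are present in the theorems of \cite{SWX}. The method of \cite{BDD} also gives local solutions for large data and for fractional regularity, which we do not claim.

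2. The positivity of $I+a\epsilon\Delta$ and $I+c\epsilon\Delta$ is essential. The argument therefore says nothing about the ``KdV-KdV'' case $b=d=0$, $a=c>0$.

\end{document}
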